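\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[Convergence of supercritical dual $k$-Minkowski flows]
{Supercritical dual $k$-Minkowski flows: \\ a short proof of exponential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $1\le k\le n$, an exponent $\alpha>k+1$, and a smooth function $f>0$ on $\Sn$. H.~Sheng, W.~Sheng and J.~Yang showed that the flow
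\[
\partial_tX=-f(\nu)\abs{X}^{\alpha}\sigma_k(\kappa)\nu+\beta X,
\qquad \beta=\binom nk,
\]
carries every smooth strictly convex hypersurface around the origin to a unique stationary one, at the rate $e^{-\beta(\alpha-k-1)t}$ in every $C^j$ norm. We give a short proof of their theorem. A comparison between two explicit solutions of the linearized equation yields the $C^0$ bound, the speed bound and the rate together. The curvature bound follows by writing the equation as a weighted geometric mean and taking one Laplacian at a maximum of the sum of the principal radii.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The dual curvature measures of Huang, Lutwak, Yang and Zhang \cite{HLYZ16} have intermediate versions $C_{k,q}$, considered by Li, Sheng and Wang \cite{LSW20}. Let $K\subset\R^{n+1}$ be a smooth strictly convex body with the origin in its interior. Denote by $u$ its support function, by $X(x)$ the boundary point with outer normal $x\in\Sn$, and by $\kappa$ the principal curvatures there. With $r=\abs X$ and $\sigma_k$ the unnormalized $k$-th elementary symmetric function,
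\[
dC_{k,q}(K,\cdot)=\frac{u\,r^{q-n-1}}{(n+1)\,\sigma_k(\kappa)}\,dx .
\]
The $q$-dual Christoffel--Minkowski problem asks for a body for which this density is a given function $\phi$. On setting $\alpha=n+1-q$, $\beta=\binom nk$ and $f=(n+1)\beta\phi$, it becomes
\begin{equation}\label{eq:stationary}
f(x)\,r^\alpha\sigma_k(\kappa)=\beta u .
\end{equation}
The solutions are the stationary hypersurfaces of the normalized contracting flow
\begin{equation}\label{eq:flow}
\partial_tX=-f(\nu)\abs X^\alpha\sigma_k(\kappa)\,\nu+\beta X ,
\end{equation}
in which $\nu$ is the outer unit normal. The range $\alpha>k+1$, that is $q<n-k$, is called supercritical.

In this range, convergence of \eqref{eq:flow} was proved by Li, Sheng and Wang for $k=n$ and any $f$ in \cite{LSW20a}, and for $f\equiv1$ and any $k$ in \cite{LSW20}. Li, Xu and Zhang \cite{LXZ22} extended the latter result to star-shaped $k$-convex initial data. As for \eqref{eq:stationary} with general $k$ and $f$, Bryan, Ivaki and Scheuer \cite{BIS21} obtained a solution from a different flow started at a barrier, and Ding and Li \cite{DL25} gave a general uniqueness criterion for equations of this type. Convergence of \eqref{eq:flow} for all $k$, all $f$ and all strictly convex initial data is the following theorem of H.~Sheng, W.~Sheng and Yang.

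\begin{theorem}[{\cite[Theorem 1.1]{SSY26}}]\label{thm:main}
Suppose that $1\le k\le n$, $\alpha>k+1$ and $0<f\in C^\infty(\Sn)$, and put $\omega=\beta(\alpha-k-1)$. Then \eqref{eq:stationary} has exactly one smooth solution $u_\infty$ with $u_\infty>0$ and $\nabla^2u_\infty+u_\infty I>0$.

If $M_0$ is any smooth, closed, strictly convex hypersurface enclosing the origin, then \eqref{eq:flow} has exactly one smooth strictly convex solution $M_t$, $0\le t<\infty$, starting at $M_0$. Its support function satisfies
\begin{equation}\label{eq:rate}
\norm{u(\cdot,t)-u_\infty}_{C^j(\Sn)}\le C_je^{-\omega t}
\qquad(j\ge0,\ t\ge0),
\end{equation}
with $C_j=C_j(n,k,\alpha,f,M_0)$. In particular, $M_t$ tends smoothly and exponentially fast to the hypersurface with support function $u_\infty$.
\end{theorem}

The substitution above turns the first assertion into a statement about measures.

\begin{corollary}\label{cor:measure}
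For $q<n-k$ and $0<\phi\in C^\infty(\Sn)$, exactly one smooth strictly convex body $K$ with the origin in its interior has $dC_{k,q}(K,\cdot)=\phi\,dx$.
\end{corollary}

The purpose of this paper is to give a shorter proof of Theorem \ref{thm:main}. Write $S=fr^\alpha\sigma_k(\kappa)$, so that $u_t=\beta u-S$. The a priori estimates come from two observations.

The first is that
\[
u_t\quad\text{and}\quad e^{-\omega t}S\quad\text{solve the same linear parabolic equation.}
\]
This follows from homogeneity, without computing the coefficients of that equation. Comparing the two solutions gives $\abs{\partial_t\log u}\le Ce^{-\omega t}$, and integration in time gives the $C^0$ bound. Combining scaling with time translation in this way is an idea familiar from B\'enilan and Crandall \cite{BC81}. The inequality obtained is a form of the one in \cite[Remark 4.4]{SSY26}. There it is reached by computing the evolution of $u_t/u$ and comparing with a logistic equation, and the $C^0$ bound is proved separately by barriers for the radial graph.

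The second is that, with $F=\sigma_k(\kappa)^{-1/k}$,
\[
f^{\frac1{k+1}}\abs X^{\frac{\alpha}{k+1}}=S^{\frac1{k+1}}F^{\frac k{k+1}} .
\]
The left side is strictly convex in $X$ because $\alpha>k+1$, and the right side is concave in $(S,F)$. At a maximum of the sum $w$ of the principal radii, the Laplacian of the left side is therefore at least quadratic in $w$, while that of the right side is at most linear. This replaces the main computation of \cite{SSY26}, namely Proposition 4.6 there. We need no barrier for the largest eigenvalue, no passage to the induced connection, and no quadratic form to absorb products of $\nabla f$ with third derivatives of $u$, since such products never appear. As in \cite{LSW20,SSY26}, the estimate rests on the concavity of $F$ in the principal radii and on the Hessian of the radial weight. The test function $w$ is classical for Christoffel--Minkowski problems, see \cite{GM03}, and the $(k+1)$-th root of a weight also occurs in convexity conditions for expanding flows, see \cite[Theorem 1.2]{DL22}.

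Section \ref{sec:prelim} fixes notation, and Sections \ref{sec:c0} and \ref{sec:c2} prove the two estimates. Sections \ref{sec:reg}--\ref{sec:unique} deduce long-time existence, convergence and uniqueness by the same standard arguments as in \cite{SSY26}. No result of that paper is assumed.

\section{Geometric preliminaries and the scalar equation}\label{sec:prelim}

The symbols $\nabla$, $\Delta$ and $I$ denote the connection, Laplacian and metric of the unit sphere. Indices refer to an orthonormal frame $e_1,\dots,e_n$ and are summed when repeated. A hypersurface is called strictly convex if its principal curvatures are positive.

\subsection{Support functions}
Call $u\in C^\infty(\Sn)$ \emph{admissible} if $u>0$ and
\[
b=b[u]:=\nabla^2u+uI>0 .
\]
These are the support functions of the smooth, closed, strictly convex hypersurfaces enclosing the origin. The inverse Gauss map is $X=ux+\nabla u$, and the eigenvalues of $b$ are the principal radii $1/\kappa_i$; see \cite[Section 2.5]{Sch14}. Since $r^2=u^2+\abs{\nabla u}^2$ and $r=\langle X,X/r\rangle\le u(X/r)$, we have
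\begin{equation}\label{eq:ur}
u\le r\le\max_{\Sn}u,\qquad \abs{\nabla u}\le r .
\end{equation}

Put $w=\operatorname{tr}b=\Delta u+nu$. Differentiating $X$, and using that $\nabla b$ is totally symmetric, gives
\begin{equation}\label{eq:X}
X_i=b_{ij}e_j,\qquad \Delta X=b_{ij;i}e_j-b_{ii}x=\nabla w-wx .
\end{equation}
The same symmetry and the Ricci identity on the sphere give
\begin{equation}\label{eq:Db}
\Delta b_{ij}=b_{il;jl}=b_{il;lj}+nb_{ij}-w\delta_{ij}=w_{ij}+nb_{ij}-w\delta_{ij} .
\end{equation}

\subsection{Ellipticity and concavity}
For positive definite $b$, let
\[
F(b)=\sigma_k(b^{-1})^{-1/k}=\Big(\frac{\sigma_n(b)}{\sigma_{n-k}(b)}\Big)^{1/k},
\qquad F^{ij}=\frac{\partial F}{\partial b_{ij}},
\]
with $\sigma_0=1$. This function is smooth and positive, and
\begin{equation}\label{eq:F}
(F^{ij})>0,\qquad F^{ij}b_{ij}=F,\qquad F\text{ is concave}.
\end{equation}
The first property holds because $\partial\sigma_k/\partial\kappa_i>0$, and the second is Euler's relation. The third is classical. Indeed, each $\sigma_l/\sigma_{l-1}$ is concave on the positive orthant \cite{ML57}, hence so is the geometric mean of these quotients over $n-k<l\le n$, and a symmetric concave function of the eigenvalues is a concave function of the matrix \cite{Dav57}.

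\subsection{The scalar equation}
For admissible $u$ define $S[u]=fr^\alpha F(b)^{-k}$. With $m=\alpha-k-1>0$,
\begin{equation}\label{eq:hom}
S[\mu u]=\mu^{m+1}S[u]\qquad\text{for constants }\mu>0 .
\end{equation}
A family of strictly convex embeddings with Gauss maps $\nu$ can be written as $X(\nu,t)$, and its velocity is then $u_tx+\nabla u_t+b\,\partial_t\nu$ at $x=\nu$. The normal part of \eqref{eq:flow} is therefore
\begin{equation}\label{eq:scalar}
u_t=\beta u-S[u],
\end{equation}
and the tangential part is $\partial_t\nu=b^{-1}\nabla S$. Once $u$ is known, the latter is an ordinary differential equation on $\Sn$, which determines the parametrization uniquely for as long as $u$ exists. So it suffices to study \eqref{eq:scalar}.

By \eqref{eq:F}, this equation is strictly parabolic at admissible functions. The short-time existence and uniqueness theorem for smooth strictly parabolic scalar equations on closed manifolds (see \cite{Ger06}) gives, for each admissible $u_0$, a unique smooth admissible solution on a maximal interval $[0,T)$. We fix this solution and write $S=S[u]$. The letters $c$ and $C$ denote positive constants that depend only on $n,k,\alpha,f$ and $u_0$.

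\section{Uniform bounds for the support function and the speed}\label{sec:c0}

Consider the linearization of \eqref{eq:scalar} along $u$,
\[
\cL\varphi=\varphi_t-\beta\varphi+\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}S[u+\varepsilon\varphi].
\]
It is a linear parabolic operator with smooth coefficients and second-order part $-kSF^{-1}F^{ij}\varphi_{ij}$. By the maximum principle, two solutions of $\cL\varphi=0$ that are ordered at $t=0$ remain ordered. The sign of the zeroth-order coefficient is irrelevant here, as that coefficient is bounded on compact time intervals.

\begin{proposition}\label{prop:c0}
On $\Sn\times[0,T)$ we have
\[
c\le u,\ r,\ S\le C,\qquad \abs{\nabla u}\le C,\qquad \abs{u_t}\le Ce^{-\omega t}.
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:scalar} in $t$, and \eqref{eq:hom} in $\mu$ at $\mu=1$, we find
\[
\cL u_t=0,\qquad \cL u=u_t-\beta u+(m+1)S=mS .
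\]
Hence $\cL S=\cL(\beta u-u_t)=\omega S$, that is, $\cL(e^{-\omega t}S)=0$.

Choose $A\ge1$ such that $A^{-1}\le\beta u/S\le A$ at $t=0$. Since $u_t=\beta u-S$, the inequalities
\begin{equation}\label{eq:pinch}
(A^{-1}-1)\,e^{-\omega t}S\le u_t\le(A-1)\,e^{-\omega t}S
\end{equation}
hold at $t=0$. All three terms solve $\cL\varphi=0$, so \eqref{eq:pinch} holds on $[0,T)$. Dividing by $S$ and using $e^{-\omega t}\le1$ gives
\begin{equation}\label{eq:ratio}
A^{-1}\le\beta u/S\le A
\end{equation}
at all times. Together, \eqref{eq:pinch} and \eqref{eq:ratio} yield
\[
\abs{\partial_t\log u}\le\beta A(A-1)\,e^{-\omega t}.
\]
The right side is integrable over $[0,\infty)$, so $c\le u\le C$, and then $\abs{u_t}\le Ce^{-\omega t}$. The remaining bounds follow from \eqref{eq:ur} and \eqref{eq:ratio}.
\end{proof}

\section{Curvature estimates}\label{sec:c2}

\begin{proposition}\label{prop:c2}
On $\Sn\times[0,T)$ we have $cI\le b\le CI$.
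\end{proposition}

\begin{proof}
It is enough to show that $w\le C$. Indeed, this gives $\kappa_i\ge c$ for all $i$, and then Proposition \ref{prop:c0} gives
\[
c^{k-1}\max_i\kappa_i\le\sigma_k(\kappa)=\frac{S}{fr^\alpha}\le C .
\]

Fix $T'<T$ and take a maximum point of $w$ on $\Sn\times[0,T']$. If it lies at $t=0$, there is nothing to prove. Otherwise, at this point,
\begin{equation}\label{eq:max}
w_t\ge0,\qquad\nabla w=0,\qquad\nabla^2w\le0 .
\end{equation}
Put $a=\alpha/(k+1)>1$ and $h=f^{1/(k+1)}$. At the same point we estimate, in two ways, the Laplacian of
\[
P:=h\,r^a=S^{\frac1{k+1}}F^{\frac k{k+1}} .
\]

\smallskip\noindent\emph{Step 1: the upper bound.}
Applying $\Delta+n$ to \eqref{eq:scalar} gives
\[
\Delta S=\beta w-nS-w_t\le\beta w .
\]
By \eqref{eq:F}, \eqref{eq:Db} and \eqref{eq:max},
\[
\Delta F\le F^{ij}\Delta b_{ij}=F^{ij}w_{ij}+nF-wF^{ii}\le nF .
\]
Differentiating the geometric mean twice, we obtain
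\[
(k+1)\frac{\Delta P}P
=\frac{\Delta S}S+k\frac{\Delta F}F-\frac k{k+1}\Big|\nabla\log\frac SF\Big|^2
\le\frac{\beta w}S+kn .
\]
As $S\ge c$ and $P\le C$, it follows that
\begin{equation}\label{eq:upper}
\Delta P\le C(1+w).
\end{equation}

\smallskip\noindent\emph{Step 2: the lower bound.}
Write $r^a=\psi(X)$, where $\psi(y)=\abs y^a$ on $\R^{n+1}\setminus\{0\}$. The eigenvalues of $D^2\psi$ are $a\abs y^{a-2}$ and $a(a-1)\abs y^{a-2}$. Since $a>1$ and $c\le r\le C$, we have $D^2\psi(X)\ge c$ and $\abs{D\psi(X)}\le C$. Also $w^2/n\le\abs b^2\le w^2$, because $b>0$. By \eqref{eq:X} and $\nabla w=0$, we get $\abs{\nabla (r^a)}\le Cw$ and
\[
\Delta(r^a)=D^2\psi(X_i,X_i)-w\,\langle D\psi,x\rangle\ge cw^2-Cw .
\]
The function $h$ is smooth, positive and independent of time, so
\begin{equation}\label{eq:lower}
\Delta P=h\,\Delta(r^a)+2\langle\nabla h,\nabla(r^a)\rangle+r^a\Delta h\ge cw^2-C(1+w).
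\end{equation}

From \eqref{eq:upper} and \eqref{eq:lower} we conclude that $w\le C$ at the maximum point, with $C$ independent of $T'$.
\end{proof}

\section{Higher regularity and long-time existence}\label{sec:reg}

We quote two standard results. The first is the interior $C^{2,\theta}$ estimate of Evans--Krylov followed by the Schauder bootstrap, and the second is the interior Schauder estimate; see \cite[Chapter 5]{Kry87} and \cite[Chapters 4 and 14]{Lie96}.

\begin{lemma}\label{lem:standard}
\textup{(i)} Let $\cF(x,s,z,Q)$ be smooth on an open set $\cU$ of $2$-jets over $\Sn$ whose slices in the Hessian variable $Q$ are convex. Assume that $\cF$ is concave in $Q$ and that $\partial\cF/\partial Q>0$. Let $v$ be a smooth solution of $v_t=\cF(x,v,\nabla v,\nabla^2v)$ on $\Sn\times[0,T)$, $T\le\infty$, whose spatial $2$-jets lie in a compact subset of $\cU$. Then each space-time derivative of $v$ is bounded on $\Sn\times[0,T)$.

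\textup{(ii)} Let $\varphi$ be a smooth solution of a homogeneous linear uniformly parabolic equation on $\Sn\times[0,\infty)$ whose coefficients are bounded together with each of their derivatives. Then there are constants $C_j$ such that
\[
\norm{\varphi(\cdot,t)}_{C^j(\Sn)}\le C_j\sup_{\Sn\times[t-1,t]}\abs\varphi
\qquad(j\ge0,\ t\ge1).
\]
\end{lemma}

\begin{proposition}\label{prop:lte}
We have $T=\infty$, and each space-time derivative of $u$ is bounded on $\Sn\times[0,\infty)$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:scalar} corresponds to
\[
\cF=\beta s-f(x)\,(s^2+\abs z^2)^{\alpha/2}F(Q+sI)^{-k},
\qquad \cU=\{s>0,\ Q+sI>0\}.
\]
The function $y\mapsto-y^{-k}$ is concave with positive derivative on $(0,\infty)$, so \eqref{eq:F} gives the required concavity and ellipticity. By Propositions \ref{prop:c0} and \ref{prop:c2}, the jets of $u$ stay in a compact subset of $\cU$. Lemma \ref{lem:standard}(i) now bounds all derivatives. If $T$ were finite, $u(\cdot,t)$ would converge smoothly to an admissible function as $t\uparrow T$, and the solution could be continued from it. Hence $T=\infty$.
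\end{proof}

Any smooth strictly convex solution of \eqref{eq:flow} starting at $M_0$ agrees with this one while it encloses the origin, and hence always, because $u\ge c$. The existence and uniqueness of $M_t$ are proved.

\section{Exponential convergence}\label{sec:conv}

\begin{proof}[Proof of \eqref{eq:rate}]
The coefficients of $\cL$ are first derivatives of $\cF$ evaluated on the jets of $u$. By Propositions \ref{prop:c0}, \ref{prop:c2} and \ref{prop:lte}, Lemma \ref{lem:standard}(ii) applies to the equation $\cL u_t=0$. Since $\abs{u_t}\le Ce^{-\omega t}$, it gives
\[
\norm{u_t(\cdot,t)}_{C^j(\Sn)}\le C_je^{-\omega t}
\]
for $t\ge1$. For $t\le1$ the same bound holds by smoothness. Thus the integral in
\[
u_\infty:=u_0+\int_0^\infty u_t\,dt
\]
converges in every $C^j$, and \eqref{eq:rate} holds. The limit is admissible by Propositions \ref{prop:c0} and \ref{prop:c2}, and letting $t\to\infty$ in \eqref{eq:scalar} shows that it solves \eqref{eq:stationary}. The embeddings $X=ux+\nabla u$ converge at the same rate.
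\end{proof}

\section{Uniqueness of the limit}\label{sec:unique}

It remains to apply the usual touching argument, as in \cite[Proposition 7.1]{SSY26}.

\begin{proposition}\label{prop:unique}
Any two admissible solutions $u,v$ of \eqref{eq:stationary} coincide.
\end{proposition}

\begin{proof}
Let $\mu=\max u/v$. Where the maximum is attained, $u$ and $\mu v$ agree to first order and $b[u]\le b[\mu v]$. At that point the monotonicity of $F$ and \eqref{eq:hom} give
\[
\beta\mu v=S[u]\ge S[\mu v]=\mu^{m+1}\beta v .
\]
As $m>0$, we get $\mu\le1$. So $u\le v$, and by symmetry $u=v$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and with it that of Corollary \ref{cor:measure}.

\begin{remark}[The critical exponent]
For $\alpha=k+1$, a bound for the principal radii is proved in \cite{SSY26} under the assumption $c\le u\le C$. The argument above gives this as well. Inequality \eqref{eq:ratio} remains true with $\omega=0$, so $c\le S\le C$. In Step 2, $D^2\psi(X)$ is evaluated only on vectors $\xi\perp x$. These satisfy $\langle X,\xi\rangle^2\le(r^2-u^2)\abs\xi^2$, so for $a=1$ we still have $D^2\psi(\xi,\xi)\ge u^2r^{-3}\abs\xi^2\ge c\abs\xi^2$.
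\end{remark}

\begin{thebibliography}{99}

\bibitem{BC81} Ph. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins University Press, Baltimore, 1981, 23--39.

\bibitem{BIS21} P. Bryan, M. N. Ivaki and J. Scheuer, Parabolic approaches to curvature equations, \emph{Nonlinear Anal.} \textbf{203} (2021), Paper No. 112174.

\bibitem{Dav57} C. Davis, All convex invariant functions of hermitian matrices, \emph{Arch. Math.} \textbf{8} (1957), 276--278.

\bibitem{DL22} S. Ding and G. Li, Anisotropic flows without global terms and dual Orlicz Christoffel--Minkowski type problem, arXiv:2207.03114.

\bibitem{DL25} S. Ding and G. Li, A flow method for curvature equations, \emph{Nonlinear Anal.} \textbf{261} (2025), Paper No. 113873.

\bibitem{Ger06} C. Gerhardt, \emph{Curvature Problems}, International Press, Somerville, MA, 2006.

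\bibitem{GM03} P. Guan and X.-N. Ma, The Christoffel--Minkowski problem I: Convexity of solutions of a Hessian equation, \emph{Invent. Math.} \textbf{151} (2003), 553--577.

\bibitem{HLYZ16} Y. Huang, E. Lutwak, D. Yang and G. Zhang, Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems, \emph{Acta Math.} \textbf{216} (2016), 325--388.

\bibitem{Kry87} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, Dordrecht, 1987.

\bibitem{LXZ22} H. Li, B. Xu and R. Zhang, Asymptotic convergence for a class of anisotropic curvature flows, \emph{J. Funct. Anal.} \textbf{282} (2022), Paper No. 109460.

\bibitem{LSW20a} Q.-R. Li, W. Sheng and X.-J. Wang, Flow by Gauss curvature to the Aleksandrov and dual Minkowski problems, \emph{J. Eur. Math. Soc.} \textbf{22} (2020), 893--923.

\bibitem{LSW20} Q.-R. Li, W. Sheng and X.-J. Wang, Asymptotic convergence for a class of fully nonlinear curvature flows, \emph{J. Geom. Anal.} \textbf{30} (2020), 834--860.

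\bibitem{Lie96} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, Singapore, 1996.

\bibitem{ML57} M. Marcus and L. Lopes, Inequalities for symmetric functions and Hermitian matrices, \emph{Canad. J. Math.} \textbf{9} (1957), 305--312.

\bibitem{Sch14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{SSY26} H. Sheng, W. Sheng and J. Yang, Supercritical dual $k$-Minkowski flows with general prescribed data: a priori estimates and asymptotic convergence, arXiv:2609.35241.

\end{thebibliography}
\end{document}
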